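# An elementary proof of the Garonzi–Lucchini theorem on covers of direct products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garonzi and Lucchini described the smallest families of proper subgroups whose union is a direct product of two finite groups. Their proof depends on the classification of finite simple groups. We give a short, self-contained proof that uses only coset counting and the isomorphism theorems. One clause of the original statement needs a small correction, as the group $C_2^3$ shows. We prove the corrected theorem for all finite groups, and the original wording in every case where it is true.

## 1. Introduction

All groups are finite and $p$ denotes a prime. A *cover* of $G$ is a set of proper subgroups whose union is $G$. It is *irredundant* if each member contains an element lying in no other member. It is *minimal* if it has the least possible size, denoted $\sigma(G)$. For cyclic $G$ we put $\sigma(G)=\infty$. Minimal covers are irredundant. Since covers lift from quotients,

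$$\sigma(G)\le\sigma(Q)\quad\text{for every quotient }Q\text{ of }G. \tag{$\dagger$}$$

If $N\trianglelefteq G$ and $G/N\cong C_p\times C_p$, then the $p+1$ maximal subgroups containing $N$ form a cover with intersection $N$. We call it the *$p$-pencil* over $N$.

**Theorem.** *Let $\mathcal M$ be a minimal cover of $G=A\times B$. Then one of the following holds.*

1. *$\mathcal M=\{X\times B: X\in\mathcal X\}$ for a minimal cover $\mathcal X$ of $A$. In this case $\sigma(G)=\sigma(A)$.*
2. *$\mathcal M=\{A\times X: X\in\mathcal X\}$ for a minimal cover $\mathcal X$ of $B$. In this case $\sigma(G)=\sigma(B)$.*
3. *$\mathcal M$ is a $p$-pencil, where $C_p$ is a quotient of both $A$ and $B$. In this case $\sigma(G)=p+1$.*

This is the main theorem of Garonzi and Lucchini [7, Theorem 2], with one necessary change. In [7], and again in [6], the third alternative reads:

> (3\*) $\mathcal M$ is the $p$-pencil over $N_1\times N_2$, where $N_1\trianglelefteq A$, $N_2\trianglelefteq B$ and $A/N_1\cong B/N_2\cong C_p$.

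With this wording the statement is false. Take $A=\mathbb F_2^2$ and $B=\mathbb F_2$. Among any three bits two are equal, so the subgroups

$$\{x_1=x_2\},\qquad \{x_1=x_3\},\qquad \{x_2=x_3\}$$

cover $A\times B=\mathbb F_2^3$. This cover is minimal, because no group is a union of two proper subgroups. Its intersection $\langle(1,1,1)\rangle$ is not the product of a subgroup of $A$ and a subgroup of $B$. So none of (1), (2), (3\*) holds.

The argument in [7, Propositions 7 and 8] in fact yields (3), so the Theorem above has the full strength of what is proved there. In Section 4 we determine exactly when (3) can be replaced by (3\*).

### Previous work

Cohn [4] proved that $\sigma(A\times B)=\min\{\sigma(A),\sigma(B)\}$ when the factors have coprime orders. Detomi and Lucchini [5] obtained further partial results. The only proof of the general theorem known to me is that of [7]. Garonzi [6, Section 2] explains that proof for the square of a nonabelian simple group.

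The proof in [7] starts from the description of the maximal subgroups of a direct product. Its hardest step, Lemma 6, treats covers containing a diagonal subgroup of prime index. That step argues by induction on $|G|$, reduces to trivial Frattini subgroup, and considers four kinds of minimal normal subgroup. It uses the self-centralizing property of the generalized Fitting subgroup and the structure of subdirect products of simple groups. It also uses a bound of Aschbacher and Guralnick on outer automorphism groups of simple groups [2, Lemma 2.7], which depends on the classification of finite simple groups.

### What is new

The main novelty is the Lemma of Section 2, which replaces that entire analysis, together with [7, Proposition 7], by a counting argument. It applies to irredundant covers of arbitrary finite groups. The rest of the proof works directly with the given cover and needs no description of maximal subgroups. The resulting proof uses no induction, no simple groups and no results from the literature on covers.

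Several ideas are borrowed, and each is proved where it is used.

- The count in Step 1 of the Lemma is a case of an observation of Bryce, Fedri and Serena [3, Lemma 2.2(a)].
- The count in Step 2 is of the kind used by Tomkinson [8, Lemma 3.2]. For covers of $p$-groups by maximal subgroups, the Lemma is essentially [1, Lemma 3.2].
- Case II of Section 3 streamlines the slicing argument of [7, Proposition 8], including its use of Cohn's index bound [4, Lemma 1].

## 2. Recognizing a pencil

**Lemma.** *Let $\mathcal M$ be an irredundant cover of a group $G$ with $|\mathcal M|\le p+1$. If some member $X_0$ lies in a normal subgroup $M$ of index $p$, then $\mathcal M$ is a $p$-pencil.*

*Proof.* Write $|G|=p^km$ with $p\nmid m$. For every $g\notin M$, the power $g^m$ is a $p$-element outside $M$.

**Step 1: there are $p+1$ members, and each element outside $M$ lies in exactly one.**

Choose $x\in X_0$ lying in no other member. Let $y$ be any $p$-element outside $M$, and consider the coset $x\langle y\rangle$.

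A member containing $y$ is not $X_0$, so it omits $x$ and is therefore disjoint from $x\langle y\rangle$. A member $X$ omitting $y$ meets $x\langle y\rangle$ in at most one coset of $X\cap\langle y\rangle$, so it covers at most a fraction $1/p$ of $x\langle y\rangle$.

Hence at least $p$ members omit $y$. Since some member contains $y$, there are exactly $p+1$ members $X_0,\dots,X_p$, and exactly one contains $y$. Taking $y=g^m$, we see that each $g\notin M$ lies in exactly one member, namely the one containing $g^m$.

**Step 2: $|G:X_i|=|X_i:X_i\cap M|=p$ for $1\le i\le p$.**

As $G$ is not a union of two proper subgroups, we can choose $g\notin M\cup X_i$. By Step 1, the $p$-element $y=g^m$ also lies outside $X_i$. Thus

$$|G:X_i|\ge|\langle y\rangle:X_i\cap\langle y\rangle|\ge p.$$

The sets $X_1\setminus M,\dots,X_p\setminus M$ are disjoint and have union $G\setminus M$. Since $|X_i:X_i\cap M|\le p$, we get

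$$\Bigl(1-\frac1p\Bigr)|G|=\sum_{i=1}^p|X_i\setminus M|\le\Bigl(1-\frac1p\Bigr)\sum_{i=1}^p|X_i|\le\Bigl(1-\frac1p\Bigr)|G|.$$

Equality must hold term by term, which proves Step 2.

**Step 3: conclusion.**

For distinct $i,j\ge1$, the subgroup $X_i\cap X_j$ has index at most $p^2$, and it lies in $M$ by Step 1. It therefore equals both $X_i\cap M$ and $X_j\cap M$, which have index $p^2$. So $N=X_i\cap M$ is the same subgroup for all $i\ge1$.

Now $N$ is normal in $X_1$ and in $X_2$. These are distinct subgroups of prime index, so they generate $G$, and $N\trianglelefteq G$. The group $G/N$ has order $p^2$ and more than one subgroup of order $p$. Hence $G/N\cong C_p\times C_p$, and the pencil over $N$ is $\{M,X_1,\dots,X_p\}$.

Finally, intersecting the cover with $M$ gives $M=X_0\cup N$. Since $N\ne M$, this forces $X_0=M$. ∎

## 3. Proof of the Theorem

Regard $A$ and $B$ as subgroups of $G$, and put $n=|\mathcal M|=\sigma(G)$. Call a member $X$ *subdirect* if $XA=XB=G$. For such an $X$, the subgroup $X\cap B$ is normalized by $X$ and centralized by $A$, so it is normal in $G$. Thus $B/(X\cap B)$ is a quotient of $G$, and its order is $|XB:X|=|G:X|$. The same holds for $A/(X\cap A)$.

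### Case I: for some subdirect member $X$, one of these two quotients is cyclic

Say $B/(X\cap B)$ is cyclic. Then $[G,B]=[B,B]\le X$, so $B$ normalizes $X$. Hence $X$ is normal in $XB=G$, and $G/X\cong B/(X\cap B)$ is cyclic and nontrivial. So $X$ lies in a normal subgroup $M$ of some prime index $p$.

Since $MA=MB=G$, both $A$ and $B$ map onto $G/M\cong C_p$. Therefore $G$ maps onto $C_p\times C_p$, and $n\le p+1$ by $(\dagger)$. The Lemma gives (3).

### Case II: for every subdirect member, both quotients are noncyclic

Since $n$ subgroups cover $G$, some member $X$ has index at most $n$. This member is not subdirect. Otherwise $B/(X\cap B)$ would be a noncyclic quotient of $G$ of order at most $n$, and its nontrivial cyclic subgroups would form a cover of size less than $n$, contrary to $(\dagger)$. Interchanging $A$ and $B$ if necessary, we may therefore assume that

$$\mathcal U=\{X\in\mathcal M: XB\ne G\}$$

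is nonempty.

*We claim that the subgroups $XB$, for $X\in\mathcal U$, cover $G$.* Suppose not. Their union is a union of cosets of $B$, so it is disjoint from some coset $aB$ with $a\in A$. Then $B$ is the union of the slices

$$S_X=\{b\in B: ab\in X\},\qquad X\in\mathcal M\setminus\mathcal U.$$

Each slice generates a proper subgroup of $B$:

- If $XA\ne G$, then $S_X\subseteq XA\cap B\ne B$.
- If $XA=G$, then $X$ is subdirect and $S_X$ is a coset of $X\cap B$. So $\langle S_X\rangle$ has cyclic image in the noncyclic group $B/(X\cap B)$.

Thus $\sigma(B)\le n-|\mathcal U|<n$, contrary to $(\dagger)$. This proves the claim.

By minimality of $n$, we have $\mathcal U=\mathcal M$, and the $n$ subgroups $XB$ are distinct and form an irredundant cover. Given $X\in\mathcal M$, choose $g\in G$ lying in no $YB$ with $Y\in\mathcal M\setminus\{X\}$. The coset $gB$ meets no such $Y$. Hence $gB\subseteq X$, and so $B\le X$.

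Every member therefore has the form $X=(X\cap A)\times B$. The subgroups $X\cap A$ form a cover of $A$ of size $n$, and it is minimal because $n\le\sigma(A)$. This gives (1), or (2) if the factors were interchanged. ∎

## 4. The covering number and the original wording

The proof of the Theorem is complete. We record two consequences, the first of which gives [7, Theorem 1].

**Corollary 1.** *Let $q$ be the least prime such that $C_q$ is a quotient of both $A$ and $B$, with $q=\infty$ if there is none. Then*

$$\sigma(A\times B)=\min\{\sigma(A),\ \sigma(B),\ q+1\}.$$

*Proof.* The inequality $\le$ follows from $(\dagger)$. The reverse inequality is trivial if $A\times B$ is cyclic, and follows from the Theorem otherwise. ∎

Every family described in (1)–(3) is a cover. So the minimal covers of $A\times B$ are exactly those families in (1)–(3) whose size is this minimum.

**Corollary 2.** *The Theorem holds for $G=A\times B$ with (3\*) in place of (3), except precisely in the following situation:*

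> (E) *$\sigma(G)=p+1$ for a prime $p$ such that one factor maps onto $C_p\times C_p$ and the other maps onto $C_p$.*

*In particular, if $\sigma(G)<\min\{\sigma(A),\sigma(B)\}$, then every minimal cover satisfies (3\*).*

*Proof.* Assume that (E) fails, and let $\mathcal M$ be a minimal cover satisfying neither (1) nor (2). By the Theorem, $\mathcal M$ is the $p$-pencil over some $N$, and both factors map onto $C_p$. Neither factor lies in $N$, since otherwise the last paragraph of Section 3 would give (1) or (2). Neither factor maps onto $G/N$, since (E) fails. Hence

$$|A:N\cap A|=|B:N\cap B|=p.$$

So $(N\cap A)\times(N\cap B)$ has index $p^2$ in $G$ and equals $N$. This is (3\*).

Conversely, assume (E) and put $V=C_p\times C_p$. By symmetry we may take an epimorphism $\alpha:A\to V$ and a nontrivial homomorphism $\beta:B\to V$. Let $N$ be the kernel of the epimorphism

$$G\to V,\qquad (a,b)\mapsto\alpha(a)\beta(b).$$

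The pencil over $N$ has $p+1=\sigma(G)$ members, so it is a minimal cover. Its intersection $N$ contains neither factor, which excludes (1) and (2). Also $|A:N\cap A|=p^2$, which excludes (3\*).

For the last assertion, (E) implies $\min\{\sigma(A),\sigma(B)\}\le p+1=\sigma(G)$. Each of (1) and (2) also implies $\min\{\sigma(A),\sigma(B)\}\le\sigma(G)$. So the strict inequality leaves only (3\*). ∎

## References

[1] A. Abdollahi, M. J. Ataei and A. Mohammadi Hassanabadi, *Minimal blocking sets in $PG(n,2)$ and covering groups by subgroups*, arXiv:0708.2282.

[2] M. Aschbacher and R. M. Guralnick, *On abelian quotients of primitive groups*, Proc. Amer. Math. Soc. 107 (1989), 89–95.

[3] R. A. Bryce, V. Fedri and L. Serena, *Covering groups with subgroups*, Bull. Austral. Math. Soc. 55 (1997), 469–476.

[4] J. H. E. Cohn, *On $n$-sum groups*, Math. Scand. 75 (1994), 44–58.

[5] E. Detomi and A. Lucchini, *On the structure of primitive $n$-sum groups*, Cubo 10 (2008), no. 3, 195–210.

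[6] M. Garonzi, *Covering monolithic groups with proper subgroups*, arXiv:1301.0743.

[7] M. Garonzi and A. Lucchini, *Direct products of finite groups as unions of proper subgroups*, Arch. Math. (Basel) 95 (2010), 201–206; arXiv:1211.5346. Statements and numbering are quoted from the arXiv version.

[8] M. J. Tomkinson, *Groups as the union of proper subgroups*, Math. Scand. 81 (1997), 191–198.
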